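# Phase diagram of quantum capacitive junctions with a finite number of channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** An island connected to $N$ leads is modeled by a quantum rotor coupled to $N$ dissipative baths, with correlations decaying as $\tau^{-2g}$. We establish rigorously the range of $g$ in which this device has a transition. For $1/2<g<1-1/N$, the low temperature conductance tends to zero at weak tunneling, and to its maximal value at strong tunneling. For $g>1-1/N$, it tends to zero at every tunneling amplitude. The proofs combine correlation inequalities, a multiscale estimate and an exact Ward identity.

---

A small conducting island exchanges charge with its leads in discrete units. It can be described by a quantum rotor, $\theta$, whose angular momentum is the charge. Eliminating the leads to second order in the tunneling gives the action [1]

$$
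S_{\it eff}=\int\frac{\dot\theta^2}{2E_C}\,d\tau+\alpha\iint K(\tau-\tau')\,[1-\cos(\theta_\tau-\theta_{\tau'})]\,d\tau\,d\tau',\tag{1}
$$

with $K(\tau)\propto|\tau|^{-2g}$ at long times. Strohm and Guinea [2] studied its phase diagram by Monte-Carlo and variational methods. They found a capacitive phase (C) and a dissipative phase (D), separated by a line which moves to infinite coupling as $g\to1$, in agreement with scaling arguments [3]. Both calculations were made for a rotor coupled to a single bosonic bath, a model which agrees with (1) only to second order in the coupling.

In the following, the baths are retained, and their number is arbitrary. Imaginary time is a ring of length $L=1/T$, and the action is

$$
S=\int\frac{\dot\theta^2}{2E_C}+\sum_{j=1}^N\Big[\frac12(\phi_j,A\phi_j)-V\int\cos(\theta-\phi_j)\Big],\qquad A(\omega)=\frac{|\omega|}{2\pi g}+m\omega^2 .\tag{2}
$$

Here $(f,h)=\int f\cdot h\,d\tau$. All windings of $\theta$ are summed over. The fields $\phi_j$ are real and periodic, with constant modes uniform on $[0,2\pi)$. As in [2], there are no Klein factors.

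Besides $N$, there are four parameters: i) the charging energy $E_C>0$, ii) the tunneling amplitude $V\ge0$, iii) the exponent $g>0$, and iv) a short time cutoff $m>0$. At fixed $T$, the limit $N\to\infty$ with $NV^2=4\alpha$ gives (1).

For $N\ge2$, we define the conductance between the leads at the first Matsubara frequency, $\sigma(T)$, by

$$
\langle(f,\phi_1-\phi_2)^2\rangle=2\,[1-\sigma(T)]\,(f,A^{-1}f),\qquad f=\cos2\pi T\tau .\tag{3}
$$

It lies in $[0,1]$ and is nondecreasing in $V$. Phase C means $\sigma\to0$ as $T\to0$, and phase D means $\sigma\to1$. We prove that, for all $N\ge2$, $E_C$ and $m$:

**i)** *If $g<1-1/N$, the system is in phase D for all sufficiently large $V$.*

**ii)** *If $g>1/2$, it is in phase C for all sufficiently small $V$.*

**iii)** *If $g>1-1/N$, it is in phase C for every $V$.*

Thus, for $g>1/2$ and $g\neq1-1/N$, there is a transition if and only if $g<1-1/N$. We also show that for $N=1$, the case of the variational hamiltonian in [2], the response is capacitive for all parameters.

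The two thresholds are those predicted by the perturbative renormalization group. Yi and Kane obtained them for quantum Brownian motion on triangular lattices and their generalizations [4] (see also [5]). They reappear for Majorana islands, with Luttinger parameter $1/(2g)$ [6]. These works expand about $V=0$ and $V=\infty$ without control of the remainder, and they infer the flow between the two limits.

The one component analogue is the Schmid model [7], which has recently been simulated in detail [8]. The closest rigorous results known to us concern the related discrete Gaussian chain: its self-duality [9], its localization at low enough temperature [10], and its free scaling limit at high enough temperature [11]. They treat a single component, and do not locate the threshold for general short range couplings. Here we treat any number of components, reach both thresholds, and cover intermediate couplings in iii).

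We begin with some exact properties of (2). Expanding in $V$ gives a gas of tunneling events, with positive weights. Lead $j$ carries a neutral density $q_j=\sum_is_i\delta(\tau-\tau_i)$, with $s_i=\pm1$, and each event has fugacity $V/2$. The energy is $\frac12\sum_j(q_j,A^{-1}q_j)+\frac12E_C\int P^2$. The charge of the rotor, $P$, is an integer, and $\dot P=-\sum_jq_j$.

Replacing $\phi_j$ by $\phi_j+f_j$ in the cosines, and then shifting the Gaussian fields, we obtain

$$
\langle e^{i(f,q)}\rangle=e^{-(f,Af)/2}\,\langle e^{(Af,\phi)}\rangle .\tag{4}
$$

This identity extends analytically to complex $f$. Characteristic functions are bounded by one. Hence, for real $f$ of zero mean, and real $k$,

$$
\langle e^{(f,\phi)}\rangle\le e^{(f,A^{-1}f)/2},\qquad\langle e^{(f,q)}\rangle\le e^{(f,Af)/2},\qquad\langle e^{(k,P)}\rangle\le e^{(k,k)/2E_C}.\tag{5}
$$

The last bound follows by completing the square in $P$, which leaves the average of $\exp(i\int k\,d\theta/E_C)$.

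At second order, (4) gives $\sigma=\langle(f,q_1-q_2)^2\rangle/[2(f,Af)]$, so that $0\le\sigma\le1$. The same ratio for the total current is $O(T)$, because $\langle(f,\sum_jq_j)^2\rangle\le(\dot f,\dot f)/E_C$, while $(f,Af)\to1/(2g)$. For $N=1$ there is no other current. This proves the statement about a single bath.

Next we use Ginibre's duplication [12]. Take two copies of the system, and write their fields as $a+b$ and $a-b$, with uniform constant modes for $a$ and $b$. Fix the parity of the sum of the two winding numbers. At $V=0$, $a$ and $b$ are then independent and identically distributed. Tunneling adds the factor $\exp(2V\sum_j\int\cos\alpha_j\cos\beta_j)$, where $\alpha_j$ and $\beta_j$ are the values of $\theta-\phi_j$ in $a$ and $b$. Expanding this factor shows that $\langle F(a)G(b)\rangle$ is a positive semidefinite symmetric form.

For $X$ linear in the fields, the difference of $X^2$ between the copies is $4X(a)X(b)$. That of $-\cos X$ is $2\sin X(a)\sin X(b)$. Any two such observables therefore have a nonnegative covariance. We obtain the following *monotonicity*: variances decrease, and averages of cosines increase, if $V$ is raised at any time in any lead, or if a square or a negative cosine is added to the action. In particular, $\sigma$ is nondecreasing in $V$.

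The Schwarz inequality for the same form, applied to $\cosh$ or to $\cos$, gives

$$
W(f+h)\,W(f-h)\ge W(f)^2\,W(h)^2\tag{6}
$$

for $W(f)=\langle e^{(f,\phi)}\rangle$ and for $W(f)=\langle e^{i(f,\phi)}\rangle$. For lattice Gaussians, this is the inequality of Regev and Stephens-Davidowitz [13]. By (4), it also holds for $W(f)=\langle e^{(f,q)}\rangle$.

We need two consequences of (6). The first comes from iterating the case $h=f$, and the second from expanding to second order in $h$:

$$
\langle e^X\rangle\ge e^{\langle X^2\rangle/2},\qquad\mathrm{Cov}\big(e^{(f,q)},(h,q)^2\big)\ge0 .\tag{7}
$$

Here $X$ is either $(f,\phi)$ or $(f,q)$.

Statements i) and ii) will follow from a single *localization criterion*:

*Let $\Gamma\subset\mathbb R^d$ be a discrete subgroup with shortest nonzero length $v_0$, and let $bv_0^2>1$. There are $\delta,\epsilon>0$ with the following property. Suppose that, for each large $L$, a random function $h$ from the ring to $\mathbb R^d$ satisfies two conditions.*

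*a) For every $f$ of zero mean,*

$$
e^{\langle(f,h)^2\rangle/2}\le\langle e^{(f,h)}\rangle\le\exp\tfrac12\Big(f,\Big[\frac1{2\pi b|\omega|}+1\Big]f\Big).
$$

*b) Divide the ring into equal closed cells, of any length in $[1,2]$. Call a cell irregular unless $h$ stays within $\delta$ of one point of $\Gamma$ throughout it. Then any $n$ given cells are all irregular with probability at most $\epsilon^n$.*

*Then $\langle(f,h)^2\rangle\to0$ as $L\to\infty$, for $f=e\,T\cos2\pi T\tau$ and any unit vector $e$.*

The proof is a block argument of the kind used for inverse square ferromagnets [14]. Here the cost of a kink is supplied by condition a).

Let $\ell_0$ be the length of a cell, and set

$$
K_k=2^kK_0,\qquad\ell_{k+1}=K_k\ell_k,\qquad\delta_0=\delta,\qquad\delta_{k+1}=\delta_k+K_k^{-1/2}.
$$

We take $\delta$ small and the integer $K_0$ large, so that $\delta_\infty<\min(1,v_0/4)$ and $v_1=v_0-\delta-2\delta_\infty$ satisfies $bv_1^2>1$. Constants below do not depend on $k$, $K_0$ or $L$.

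At level $k$, the ring is divided into blocks of length $\ell_k$. A division point is *good* if the averages of $h$ over both adjacent blocks are within $\delta_k$ of the same element of $\Gamma$. Otherwise it is *bad*. A bad point of level 0 touches an irregular cell.

Consider a bad point of level $k+1$, placed at the origin. Write $K=K_k$, measure positions in units of $\ell_k$, and let $a_i$ be the average of $h$ over $[i,i+1]$. Some point $p$ of level $k$ with $|p|<K$ must be bad, since otherwise the origin would be good.

There may be a second bad point in $[-2K,2K]$, at distance at least 6 from $p$. If there is none, the $a_i$ in this interval are within $\delta_k$ of one $v_-\in\Gamma$ for $i\le p-6$, and of one $v_+\in\Gamma$ for $i\ge p+5$. Two cases are then possible.

If $v_-\ne v_+$, a fixed finite set of unit vectors contains an $e$ with $e\cdot(v_+-v_-)\ge v_0-\delta$. Summing over $i\le p-6$ and $j\ge p+5$, with $j-i<K$, we find

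$$
X\equiv2bv_1\sum_{i,j}\frac{e\cdot(a_j-a_i)}{(j-i)^2}\ \ge\ 2bv_1^2\log K-O(1).\tag{8}
$$

If $v_-=v_+$, the origin can only be bad if one of the ten remaining averages, $a_i$, differs from $v_+$ by more than $\sqrt K/10$. Then, for some $e$ in the same finite set,

$$
X\equiv e\cdot(a_{p+6}-a_i)\ \ge\ \sqrt K/20 .\tag{9}
$$

In both cases, $X=\iint c(x,y)\cdot[h(y)-h(x)]\,dx\,dy$, with $c$ supported in $\ell_k\le y-x\le\ell_{k+1}$. We call (8) and (9) *tests*. At a given point there are at most $CK$ possible tests.

Now,

$$
(h,2\pi b|\omega|h)\ge2b\iint_{0<y-x<L/2}\frac{|h(y)-h(x)|^2}{(y-x)^2}\,dx\,dy .
$$

By the Schwarz inequality, the first term of the exponent in a), for $X=(f,h)$, is at most

$$
Q=\frac1{4b}\iint|c|^2(y-x)^2\,dx\,dy .
$$

We have $Q=bv_1^2\log K+O(1)$ for (8), and $Q=O(1)$ for (9). In both cases, $(f,f)\le C/\ell_k$.

Repeat this construction down to level 0. A bad point produces a tree, in which each internal node has either two children, or one child and a test. Everything descending from a point of level $k$ lies within $3\ell_k$ of it. Thus, tests at the same level have disjoint supports. Tests at different levels involve different distances $y-x$.

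It follows that $Q$ is additive over the tests of a tree. If there are $n_k$ tests at level $k$, the sum of their functions $f$ obeys

$$
(f,f)\le\Big(\sum_k\sqrt{Cn_k/\ell_k}\Big)^2\le C'\sum_kn_k .
$$

Apply a) and the Chebyshev inequality to the sum of all the $X$'s. The tests of a given tree hold simultaneously with probability at most $\prod CK_k^{-bv_1^2}$, with one factor per test. By b), its $n$ leaves are all bad with probability at most $(2\epsilon)^n$.

Choose $\gamma>0$ such that $\beta=(1-\gamma)bv_1^2>1$. We bound the probability of the tree by the product of these two estimates, raised to the powers $1-\gamma$ and $\gamma$. The sum of these bounds over all trees rooted at a given point of level $k$, $\Omega_k$, satisfies

$$
\Omega_0=(2\epsilon)^\gamma,\qquad\Omega_{k+1}\le10K_k^2\,\Omega_k^2+CK_k^{1-\beta}\,\Omega_k .\tag{10}
$$

Taking $K_0$ large, and then $\epsilon$ small, induction gives $\Omega_k\le K_k^{-3}$.

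For large $L$, we can choose $k$ and $\ell_0\in[1,2]$ so that the ring has between $K_k$ and $2K_k^2$ blocks of level $k$. With probability at least $1-2/K_k$, all their averages are within $\delta_\infty$ of one element of $\Gamma$.

Replace $f=e\,T\cos2\pi T\tau$ by its block averages, $\tilde f$. By a), the variance of $(f-\tilde f,h)$ is $O(K_k^{-2})$. The variable $X=(\tilde f,h)$ satisfies $|X|\le1$ with probability tending to one, and a) bounds all its exponential moments uniformly. Hence, $\limsup\langle e^{tX}\rangle\le e^t$ for every $t>0$. The lower bound in a) now gives $\limsup\langle X^2\rangle\le2/t$. Letting $t\to\infty$ proves the criterion.

We apply it first at strong coupling. Let $h_j=(\phi_j-\bar\phi)/2\pi$, where $\bar\phi$ is the mean over the leads. Let $\Gamma$ be the projection of $\mathbb Z^N$ on the plane $\sum_jh_j=0$. Then $v_0^2=1-1/N$. By (5) and (7), a) holds with $b=1/g$, so that $bv_0^2>1$ exactly when $g<1-1/N$.

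To check b), we bound two kinds of events. By (5), the increments of the $\phi_j$ over disjoint intervals obey the joint exponential bounds of Brownian motions with variance $1/m$ per unit time. Suppose that some $\phi_j$ varies by more than $\delta'$ within a time $s$, inside a cell. Then, for some $r\geq 0$, an increment over a dyadic subinterval of length of order $2^{-r}s$ exceeds a constant times $\delta'2^{-r/4}$. Sum over one such increment in each cell. The probability that this happens in $n$ given cells is at most $\epsilon_1^n$, where $\epsilon_1\to0$ as $s\to0$, uniformly in $V$ and $L$.

Take $\delta'$ to be a small multiple of $\delta$. In an irregular cell where this does not happen, $h$ stays farther than $\delta/2$ from $\Gamma$ during a time $s$. Hence, the integral of $U=\sum_j[1-\cos(\theta-\phi_j)]$ over the cell exceeds some $\lambda>0$, independent of $V$.

Let $J$ be a union of $n$ cells, and let $\langle\cdot\rangle_t$ denote the average with $V$ replaced by $t$ on $J$. Then

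$$
\log\big\langle e^{V\int_JU}\big\rangle=\int_0^Vdt\,\Big\langle\int_JU\Big\rangle_t\le n\,o(V),\tag{11}
$$

uniformly in $J$ and $L$. To justify the inequality, divide $J$ into intervals of small length $s'$. By monotonicity, the mean of $1-\cos(\theta-\phi_j)$ over one of them can only increase if we keep just the coupling to lead $j$ in that interval. Without any coupling, $\theta-\phi_j$ at one instant is uniform and independent of its increments, which have variance $O(s')$. The mean is then $O(s')$ with probability at least $c\sqrt{s'}$. With coupling $t$, its expectation is therefore $O(s')+o(1)$ as $t\to\infty$. As $s'$ is arbitrary, (11) follows.

By (11), the integral of $U$ exceeds $\lambda$ in all $n$ cells with probability at most $\epsilon_2^n$, where $\epsilon_2=e^{-\lambda V+o(V)}$. The Schwarz inequality, summed over the assignments of the two kinds of events to the cells, gives b) with $\epsilon=\sqrt{\epsilon_1}+\sqrt{\epsilon_2}$. This is small if we choose $s$ small, and then $V$ large. The criterion and (3) give $\sigma\to1$, which proves i).

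At weak coupling, we apply the criterion to the transferred charges. Let $h$ be integer valued, with $\dot h_j=q_j$ and $\sum_jh_j=-P$. Let $\Gamma=\{v\in\mathbb Z^N:\sum_jv_j=0\}$, so that $v_0^2=2$. By a change of the unit of time, we can assume that $m\le1$ and that $E_C$ is as large as needed. Then (5) and (7) give a) with $b=g$, and $bv_0^2>1$ exactly when $g>1/2$.

An irregular cell either contains a tunneling event, or has a constant $P\neq0$. The mean product of the numbers of events in $n$ cells is the average of $\prod_{\rm cells}V\sum_j\int\cos(\theta-\phi_j)$, which is at most $(2NV)^n$. By (5), with $k=\pm E_C$ on the cells, the second possibility occurs in $n$ cells with probability at most $(2e^{-E_C/2})^n$. So b) holds for small $V$. The criterion, with the expression of $\sigma$ in terms of $q$, gives $\sigma\to0$. This proves ii).

We now turn to iii), where no small parameter is available. Add to the action terms which, in the limit, suppress the windings and force $\theta=\phi_2=\dots=\phi_N$. We use squares for the winding number and the nonconstant modes, and cosines for the constant modes. Also raise the kernel of lead 1 to $A'=A+\omega^2/[(N-1)E_C]$. By monotonicity, these changes can only lower the fluctuations of $\phi_1$.

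In the resulting model, $\phi_1=\varphi+(1-1/N)\psi$. The field $\varphi$ is Gaussian, with kernel $NA'$, and is independent of $\psi=\phi_1-\theta$. The field $\psi$ has kernel $(1-1/N)A'$ and potential $V\cos\psi$. The scaling dimension of this cosine is

$$
\Delta=\frac{g}{1-1/N}>1 .\tag{12}
$$

In the original model, permutation symmetry and (5) give

$$
\langle(f,\phi_1)^2\rangle\le[1-(1-1/N)\sigma]\,(f,A^{-1}f).
$$

Also, $A'/A\to1$ at low frequencies. It is thus enough to show that the variance of the lowest mode of $\psi$ approaches its free value. This is the delocalized side of the Schmid diagram [7], which we need at every $V$.

Map the ring onto $x\in[0,2\pi)$. The weight is $\exp(z\int\cos\psi\,dx)$, and the modes of $\psi=\sum\psi_ne^{inx}$ have free variances

$$
c_n=\frac{\Delta}{|n|(1+\eta|n|)} .
$$

Here $\eta\propto T$ and $z\propto1/T$. We write $(Bf,\psi)=\sum_{n\neq0}\bar f_n\psi_n/c_n$. Eqs. (4)–(7) and monotonicity hold for this model, with $B$ in place of $A$. Its gas has energy $\mathcal E=\frac12\sum c_n|q_n|^2$, where $q_n=\sum_is_ie^{-inx_i}$ and $q_0=0$. Since $\langle|\psi_1|^2\rangle=c_1-c_1^2\langle|q_1|^2\rangle$, we must prove that $\langle|q_1|^2\rangle\to0$.

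For a complex $w$, with $u=|w|^2<1$, define

$$
\Phi=-\sum_{n\ge1}\frac{w^nq_n}n,\qquad O=e^{\sqrt\Delta\,(\Phi+\bar\Phi)},\qquad Y(u)=\langle O\rangle,\qquad F=(1-u)Y .
$$

By (4),

$$
F=e^{\eta u/(1-u)}\langle\cos X\rangle,\qquad X=\Delta^{-1/2}\sum_{n\ge1}(1+\eta n)w^n\psi_n+{\rm c.c.}\tag{13}
$$

Moreover, $F(0)=1$ and $F'(0)=-1+\Delta\langle|q_1|^2\rangle$. We will show that $F$ is nearly linear, and that it is small near $u=1$.

The exponent $\sqrt\Delta$ makes $O$ a degenerate field in the sense of Belavin, Polyakov and Zamolodchikov. Such fields also constrain the conformal boundary conditions of a free boson [15]. We do not assume conformal invariance, and we keep the terms which violate it.

Displace the charges with velocity $v(x)=-i\sum_{k\ge1}w^ke^{-ikx}$. Integration by parts in their positions gives

$$
\Big\langle\delta O+O\Big[\sum_iv'(x_i)-\delta\mathcal E\Big]\Big\rangle=0 .
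$$

Let $D=w\partial_w$ and $N_k=\sum_ie^{-ikx_i}$. From $\delta q_n=-n\sum_kw^kq_{n+k}$, we get

$$
\delta\Phi=-(D^2-D)\Phi,\qquad\delta\bar\Phi=\frac u{1-u}(D\Phi+\bar D\bar\Phi),
$$

$$
\delta\mathcal E=\frac12\sum_{k\geq1}w^k\sum_n[nc_n-(n-k)c_{n-k}]\,q_nq_{k-n}.
$$

Write $nc_n=\Delta\,{\rm sgn}\,n+r_n$, with $r_n=-\Delta\eta n/(1+\eta|n|)$. The sign function contributes $\Delta(D\Phi)^2$ to $\delta\mathcal E$. This term combines with $\delta\Phi$ to give $(D^2-D)Y=u^2Y''$. The term $\delta\bar\Phi$ gives $2u^2Y'/(1-u)$. The result is the exact identity

$$
F''=-\frac{1-u}{u^2}\langle O\mathcal A\rangle,\qquad\mathcal A=\sum_{k\ge1}w^k\Big[kN_k+\frac12\sum_n(r_n-r_{n-k})\,q_nq_{k-n}\Big].\tag{14}
$$

All the sums converge absolutely. By rotation invariance $\langle\mathcal A\rangle=0$, so that $\langle O\mathcal A\rangle$ is a covariance.

This covariance is controlled by the response of $Y$ to the short time couplings. By (13) and monotonicity, $O$ is positively correlated with the number density at every point. Thus,

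$$
|\mathrm{Cov}(O,N_k)|\le\mathrm{Cov}(O,N_0)=z\,\partial_zY .
$$

By (7), the matrix $\mathrm{Cov}(O,q_n\bar q_{n'})$ is positive semidefinite. Let $\kappa_n$ be its diagonal entries, and let $d_n=\eta/(1+\eta|n|)^2$. Differentiating the Gibbs weight gives $\eta\,\partial_\eta Y=\frac\Delta2\sum_nd_n\kappa_n$. For $\eta\le1$, the mean value theorem gives $|r_n-r_{n-k}|\le4\Delta k^3\sqrt{d_nd_{n-k}}$. Therefore, by the Schwarz inequality,

$$
|\langle O\mathcal A\rangle|\le4\sum_{k\geq1}k^3|w|^k\,(z\partial_z+\eta\partial_\eta)Y .\tag{15}
$$

Consider the family of models $(ze^t,\eta e^t)$, with $0\le t\le t_0$ and $T$ small. The last factor in (15) is $\partial_tY\ge0$. In particular, $Y'(0)=\Delta\langle|q_1|^2\rangle$ is nondecreasing in $t$.

By Jensen's inequality and (13), $1\le Y\le1+C(u_0)u$ for $u\le u_0<1$. Hence, $\int_0^{t_0}|F''(u)|\,dt\le C(u_0)u^{-1/2}$, with a constant independent of $t_0$. Integrating twice in $u$, we find

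$$
u_0\,\Delta\langle|q_1|^2\rangle_{t=0}\le\frac1{t_0}\int_0^{t_0}F_t(u_0)\,dt+\frac{C(u_0)}{t_0}.\tag{16}
$$

It remains to prove that $\limsup_{T\to0}F(u_0)$ is small for suitable $u_0$ near 1, *uniformly in the product $z\eta$*. We use the near invariance of the measure under randomly placed pairs of phase slips. The argument is in the spirit of [16], with a fractional moment estimate as in multiplicative chaos [17].

Let $\chi$ be a plateau, equal to $2\pi$ between two points $x<0<y$ and to zero outside, with linear ramps of width $\eta$. The shifted measure is given by $\langle G(\psi+\chi)\rangle=\langle I_\chi G\rangle$, where

$$
I_\chi=\exp\Big\{(B\chi,\psi)-\tfrac12(B\chi,\chi)+z\int[\cos(\psi-\chi)-\cos\psi]\Big\}.
$$

If $\chi$ and $\chi'$ have no ramp in common, the periodicity of the cosine implies

$$
I_{\chi'}(\psi+\chi)=e^{(B\chi,\chi')}\,I_{\chi'}(\psi).\tag{17}
$$

If they share a ramp, there is an additional factor, at most $e^{8z\eta}$.

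For a small fixed $R$, let $M$ be the average of $I_\chi$ over $x\in[-2R,-R]$ and $y\in[R,2R]$, both on the grid $\eta\mathbb Z$. Then $\langle M\rangle=1$. We claim that, for $0<p<1-1/\Delta$,

$$
\limsup_{T\to0}\langle M^{1+p}\rangle\le C,\tag{18}
$$

where $C$ depends only on $p$ and $\Delta$.

Indeed, $\langle M^{1+p}\rangle$ is the average over $\chi$ of $\langle M(\psi+\chi)^p\rangle$. Fix $\chi$, and group the plateaus $\chi'$ in $M$ into dyadic classes, according to $|x-x'|+\eta\sim2^{-k}R$ and $|y-y'|+\eta\sim2^{-l}R$. A class has weight at most $C2^{-k-l}$. Let $\tilde\chi$ be $\chi$ with its ramps widened to these two scales. We have

$$
(B\chi,\chi')=-\frac1{2\pi^2\Delta}\iint\dot\chi(\xi)\,\dot\chi'(\xi')\log|e^{i\xi}-e^{i\xi'}|\,d\xi\,d\xi'+\frac\eta{2\pi\Delta}\int\dot\chi\,\dot\chi' .\tag{19}
$$

It follows that $(B\chi,\chi')$, $(B\tilde\chi,\chi')$ and $(B\tilde\chi,\tilde\chi)$ all equal $2E+O(1)$, where $E=(k+l)\log2/\Delta$.

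Let $\bar I$ be the average of $I_{\chi'}$ over the class, and let $\Theta=(B\tilde\chi,\psi)$. The shift identity and (5) give $\langle\bar Ie^{-\Theta}\rangle\le Ce^{-E}$. By Hölder's inequality and (5),

$$
\langle\bar I^{\,p}\rangle\le\langle\bar Ie^{-\Theta}\rangle^p\,\langle e^{p\Theta/(1-p)}\rangle^{1-p}\le Ce^{-pE+p^2E/(1-p)} .
$$

Using (17) and the subadditivity of the $p$-th power, the class contributes at most

$$
C\,2^{-p(k+l)\,[\,1-1/(\Delta(1-p))\,]}
$$

to $\langle M^{1+p}\rangle$. This is summable over $k$ and $l$. Shared ramps occur only when $2^{-k}R$ or $2^{-l}R$ is of order $\eta$. As $z\eta$ is fixed, the contribution of these classes vanishes when $T\to0$. This proves (18).

Now take a large integer $\Lambda$. Let $M_j$ be the average $M$ for $R=\Lambda^{-j}$, with $1\le j\le\Lambda$, and let $\bar M$ be the mean of the $M_j$. By (19), plateaus at different scales have $(B\chi,\chi')=O(1/\Lambda)$. Then (17) gives $\langle M_jM_{j'}\rangle\le1+C/\Lambda$ for $j\ne j'$.

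Truncate each $M_j$ at $\sqrt\Lambda$. By (18), this changes its mean by at most $C\Lambda^{-p/2}$. The truncated $\bar M$ has second moment at most $1+\Lambda^{-1/2}+C/\Lambda$. Therefore,

$$
\limsup_{T\to0}\langle|\bar M-1|\rangle\le C\Lambda^{-p/4}.\tag{20}
$$

Choose $w=1-\Lambda^{-\Lambda-1}$ and $u_0=w^2$. As $T\to0$, the variable $X$ in (13) measures $\Delta^{-1/2}$ times the difference between the values at $w$ and at 0 of the harmonic extension of $\psi$ to the disk. Each of our plateaus changes it by $2\pi/\sqrt\Delta+O(1/\Lambda)$. Hence,

$$
\langle\bar Me^{iX}\rangle=\big[e^{2\pi i/\sqrt\Delta}+O(1/\Lambda)\big]\langle e^{iX}\rangle .
$$

Since $\Delta>1$, the phase factor differs from one. Comparing with (20), we get $\limsup_{T\to0}F(u_0)\le C\Lambda^{-p/4}$, with $C$ independent of $z\eta$. In (16), let first $T\to0$, then $t_0\to\infty$, and finally $\Lambda\to\infty$. We obtain $\langle|q_1|^2\rangle\to0$, which completes the proof of iii).

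Summarizing, we have determined where a rotor coupled to $N$ baths has a transition between capacitive and dissipative behavior. For $1/2<g<1-1/N$, there are couplings $0<V_-\le V_+<\infty$ such that the system is in phase C below $V_-$ and in phase D above $V_+$. For $g>1-1/N$, only phase C exists.

This diagram differs from that of [2] in three ways: i) the dissipative phase ends at $g=1-1/N$, which approaches the value $g=1$ only for infinitely many channels, ii) for $g>1/2$, a transition requires at least three channels, and iii) the single bath hamiltonian has no dissipative phase, so the critical line found for it variationally is an artifact of the approximation. The results also hold when the baths are harmonic chains, as in [2]. The kernel of a chain lies between two kernels (2) with the same $g$, and monotonicity applies.

We have not shown that $V_-=V_+$, nor that the limits $N\to\infty$ and $T\to0$ commute. The marginal value $g=1-1/N$, weak tunneling at $g\le1/2$, and finite gate voltages are not covered by these proofs.

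---

[1] V. Ambegaokar, U. Eckern and G. Schön, Phys. Rev. Lett. **48**, 1745 (1982); F. Guinea and G. Schön, Europhys. Lett. **1**, 585 (1986).

[2] T. Strohm and F. Guinea, cond-mat/9510136.

[3] J. M. Kosterlitz, Phys. Rev. Lett. **37**, 1577 (1976).

[4] H. Yi and C. L. Kane, Phys. Rev. B **57**, R5579 (1998); H. Yi, Phys. Rev. B **65**, 195101 (2002).

[5] C. Nayak, M. P. A. Fisher, A. W. W. Ludwig and H. H. Lin, Phys. Rev. B **59**, 15694 (1999); I. Affleck, M. Oshikawa and H. Saleur, Nucl. Phys. B **594**, 535 (2001).

[6] A. Altland and R. Egger, Phys. Rev. Lett. **110**, 196401 (2013); B. Béri, Phys. Rev. Lett. **110**, 216803 (2013).

[7] A. Schmid, Phys. Rev. Lett. **51**, 1506 (1983); C. L. Kane and M. P. A. Fisher, Phys. Rev. B **46**, 15233 (1992).

[8] N. Paris, O. Bouverot-Dupuis and C. Mora, arXiv:2611.14637.

[9] K. H. Kjaer and H. J. Hilhorst, J. Stat. Phys. **28**, 621 (1982).

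[10] J. Fröhlich and B. Zegarlinski, J. Stat. Phys. **63**, 455 (1991).

[11] C. Garban, arXiv:2312.04536.

[12] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[13] O. Regev and N. Stephens-Davidowitz, SIAM J. Discrete Math. **31**, 749 (2017).

[14] J. Fröhlich and T. Spencer, Commun. Math. Phys. **84**, 87 (1982); J. Z. Imbrie and C. M. Newman, Commun. Math. Phys. **118**, 303 (1988); H. Duminil-Copin, C. Garban and V. Tassion, arXiv:2011.04642.

[15] A. A. Belavin, A. M. Polyakov and A. B. Zamolodchikov, Nucl. Phys. B **241**, 333 (1984); M. R. Gaberdiel and A. Recknagel, JHEP **11**, 016 (2001); R. A. Janik, Nucl. Phys. B **618**, 675 (2001).

[16] J. Fröhlich and C.-E. Pfister, Commun. Math. Phys. **81**, 277 (1981).

[17] J.-P. Kahane, Ann. Sci. Math. Québec **9**, 105 (1985).
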